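\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cVol}{\operatorname{\overline{Vol}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cvol}{\operatorname{\overline{vol}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ul}{\underline}
\newcommand{\uk}{{\underline k}}
\newcommand{\uka}{{\underline\kappa}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Completed volumes of odd strata by Wiener--Hopf factorization}
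\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Duryev, Goujard and Yakovlev that expands the completed volume of an odd stratum of quadratic differentials in Masur--Veech volumes of products of strata. We let the two boundary lengths of each horizontal cylinder differ by a small random amount. The contribution of degenerate ribbon graphs is then determined by a Wiener--Hopf factorization, and the coefficients of the formula come from Lagrange inversion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\uk=(k_1,\dots,k_r)$ be a sequence of odd integers $k_i\ge-1$ whose sum is divisible by $4$. The \emph{odd stratum} $\cQ(\uk)$ parametrizes quadratic differentials on closed connected Riemann surfaces with labeled singularities of orders $k_1,\dots,k_r$. Its Masur--Veech volume measures the growth of the number of square-tiled surfaces that it contains. Such a surface consists of horizontal cylinders glued to metric ribbon graphs with valencies $\kappa_i=k_i+2$.

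For generic face perimeters, the volume of the space of these ribbon graphs is a polynomial computed by Kontsevich \cite{Kon}. The perimeters in a square-tiled surface need not be generic: a cylinder with both ends on the same ribbon graph places them on a \emph{wall} $b_i=b_j$. If one uses Kontsevich's polynomials anyway, one obtains the \emph{completed volume} $\cVol\cQ(\uk)$ of Duryev, Goujard and Yakovlev. Their main theorem \cite[Theorem 2.6]{DGY}, restated below as Theorem~\ref{thm:main}, computes the difference between the two volumes for all odd strata with $r\ge3$.

In this paper we give a new proof of that theorem, in the same generality. The results we quote are Kontsevich's volume formula, Karamata's Tauberian theorem and the Lagrange inversion formula.

\subsection{Context}

Volumes of principal strata were computed from Kontsevich's polynomials in \cite{AEZ} (in genus zero) and in \cite{DGZZ}. No correction is needed in that case. The correction for general odd strata was proved in \cite{DGY}, where Sauvaget is credited with guessing it from examples. M\"oller and Prado \cite{MP} later identified completed volumes with intersection numbers on the double ramification cycle. They take the theorem of \cite{DGY} as an input, and they also settle the case $r=2$, in which further terms appear. We know of no proof for $r\ge3$ other than the original one.

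That proof develops the methods of \cite{Yak} and has four parts: piecewise quasi-polynomiality of the counting functions; a description of the graphs that degenerate when a wall is approached from a well-chosen chamber; an enumeration of these graphs by an algorithmic bijection; and a comparison of symmetry factors for several kinds of stable graphs.

We keep two ideas from \cite{DGY}. One should move off the wall, and the edges that collapse on returning to it are loops enclosing face-bicolored graphs with one vertex (compare Lemma~\ref{lem:null} with \cite[\S5.2]{DGY}). The other three parts are replaced as follows.
\begin{itemize}
\item We integrate over edge lengths, so the only lattice count is a Riemann sum. Chambers and quasi-polynomials do not occur.
\item We leave the wall in a random direction with a symmetric law. The symmetry reduces the enumeration of degenerations to the identity \eqref{eq:WH}.
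\item We decompose whole surfaces with rooted singularities. These have no automorphisms, and stable graphs serve only to unfold the definition of $\cVol$.
\end{itemize}
In particular, the formula for counting functions on walls \cite[Theorem 5.1]{DGY} is bypassed: we neither use it nor reprove it.

The tools are classical. Our diagrams are rooted versions of the separatrix diagrams of \cite{Zor}. Weighting surfaces exponentially in their area is standard, see \cite{EO}, and the resulting cylinder weight $b/(e^b-1)$ appears in \cite{ABC}. The argument in section~\ref{sec:degen} is the uniqueness argument for the Wiener--Hopf factorization of a random walk \cite[Chapters XII and XVIII]{Fel}.

\subsection{Illustrative example: stratum $\cQ(3,-1^3)$}

Consider two segments joined by one cylinder, as in a surface from $\cQ(-1^4)$. Attach two nested loops at one of the four vertices, so that its valency becomes $5$. Let $a$ be the length of the inner loop and $x$ that of the outer one. The two new faces have perimeters $a$ and $a+x$, and we join them by a second cylinder. This forces $x=0$, so the configuration contributes nothing to $\Vol\cQ(3,-1^3)$.

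Now prescribe a small random difference between the two perimeters. Then $x$ equals this difference and is positive with probability $1/2$. The other parameters describe a surface in $\cQ(-1^4)$ and a torus. This accounts for the correction $\frac12\Vol(\cQ(-1^4)\times\cH(0))$ found in \cite[\S1.2]{DGY}. For higher valencies the collapsing loops can be nested, and their signs are no longer independent. The factorization handles this dependence.

\subsection{Outline of the paper}

Section~\ref{sec:formula} contains the definitions and the statement. In section~\ref{sec:diagrams} we introduce diagrams and locate their collapsing edges. Sections~\ref{sec:counting} and~\ref{sec:walls} write the true and the completed volume as sums over diagrams. Section~\ref{sec:degen} computes the generating series of degenerations, and section~\ref{sec:global} concludes.

\section{Volume formula}\label{sec:formula}

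Throughout, $\uka=(\kappa_1,\dots,\kappa_r)$ with $\kappa_i=k_i+2$, and $|\uka|=\sum\kappa_i$. The complex dimension of $\cQ(\uk)$ is $d=|\uka|/2$, and that of the abelian stratum $\cH(2g-2)$ is $2g$. We write $\R_+=(0,\infty)$.

\subsection{Ribbon graphs and Kontsevich polynomials}

A \emph{star} of valency $\kappa$ is a vertex with half-edges numbered $1,\dots,\kappa$ in cyclic order. Half-edge $1$ is its \emph{root}, and the $\kappa$ sectors between consecutive half-edges are its \emph{corners}. A \emph{ribbon graph of type $\uka$} is a perfect matching of the half-edges of $r$ labeled stars of valencies $\kappa_1,\dots,\kappa_r$. It may be disconnected. The matched pairs form the set $E$ of edges, and the boundary components of the oriented thickening are the \emph{faces}. For $x\in\R^E$, the \emph{perimeter} $p_f(x)$ is the sum of the $x_e$ along the face $f$, with multiplicity.

Let all $\kappa_i$ be odd, and let $g\ge0$ and $n\ge1$ satisfy $2g-2+n=|\uka|/2-r$. Put $M=\sum(\kappa_i-3)/2$, and let $m_j(\uka)$ be the number of entries of $\uka$ equal to $j$. The \emph{Kontsevich polynomial} is
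\[
N^{\uka}_{g,n}(\ul b)=\frac{\prod_j m_j(\uka)!}{2^{5g-6+2n-2M}}
\sum_{a_1+\dots+a_n=3g-3+n-M}\langle\tau_{a_1}\cdots\tau_{a_n}\rangle_{\uka}\prod_{i=1}^n\frac{b_i^{2a_i}}{a_i!},
\]
where the bracket is the integral of $\prod\psi_i^{a_i}$ over the combinatorial cycle of graphs with valencies $\uka$. It is homogeneous of degree $|\uka|/2-n$. The only other property that we need is the following.

\begin{theorem}[Kontsevich {\cite[\S3.3]{Kon}}; see also \cite{Loo,Zvo}]\label{thm:Kon}
For every measurable $F\ge0$ on $\R_+^n$,
\[
\frac1{\kappa_1\cdots\kappa_r}\sum_G\int_{\R_+^E}F\big(p_1(x),\dots,p_n(x)\big)\,dx
=\frac12\int_{\R_+^n}F(\ul b)\,N^{\uka}_{g,n}(\ul b)\,d\ul b,
\]
where $G$ runs over the connected ribbon graphs of type $\uka$ with faces labeled $1,\dots,n$.
\end{theorem}

The theorem is usually stated for graphs without roots or vertex labels, weighted by $1/|\Aut G|$. Each of those occurs $\prod_j m_j(\uka)!\prod_i\kappa_i/|\Aut G|$ times in our sum. Being an equality of measures, the theorem gives no information on a wall.

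\subsection{Decorated stable graphs}

We recall Definitions 2.4 and 2.5 of \cite{DGY}. A \emph{decorated stable graph} for $\cQ(\uk)$ is a connected graph $\Gamma$ with at least one edge, loops and multiple edges allowed. Each vertex $v$ carries a non-empty multiset $\uka_v$, and these multisets add up to $\uka$. The entries equal to $1$ are drawn as labeled legs. If $\uka_v$ has $r_v$ entries and $n_v$ ends of edges meet at $v$, we require $|\uka_v|/2-r_v=2g_v-2+n_v$ for an integer $g_v\ge0$. Automorphisms act on vertices and on ends of edges, preserve the decorations and fix the legs.

Give each edge $c$ of $\Gamma$ a variable $b_c$, let $\ul b_v$ list the variables of the $n_v$ ends at $v$, and set
\[
P_\Gamma=\prod_c b_c\prod_v N^{\uka_v}_{g_v,n_v}(\ul b_v),
\qquad
m_\Gamma=\prod_{j\ge3}\frac{m_j(\uka)!}{\prod_v m_j(\uka_v)!}.
\]
The polynomial $P_\Gamma$ is homogeneous of degree $d-|E(\Gamma)|$. On its monomials put $\cZ(\prod b_c^{a_c})=\frac1{d!}\prod a_c!\,\zeta(a_c+1)$, and extend $\cZ$ linearly. The \emph{completed volume} is
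\begin{equation}\label{eq:cvol}
\cVol\cQ(\uk)=2^{d+1}d\sum_\Gamma\frac{m_\Gamma}{2^{|V(\Gamma)|-1}\,|\Aut\Gamma|}\,\cZ(P_\Gamma),
\end{equation}
where the sum is over isomorphism classes.

\subsection{Formula}

Let $\cS=\cQ(\uk)\times\prod_j\cH(2g_j-2)$, possibly with no abelian factor. A square-tiled surface $X$ in $\cS$ is a tuple of square-tiled surfaces, one in each factor, and $|X|$ is its total number of squares. We use the normalization of \cite[\S4.1, \S4.3]{DGY}:
\begin{equation}\label{eq:Vol}
\Vol\cS=2\dim\cS\cdot\lim_{T\to\infty}\frac{\#\{X\in\cS:\ |X|\le2T\}}{T^{\dim\cS}}.
\end{equation}
An empty stratum has volume zero. We count each surface with weight $1/|\Aut X|$. This does not change the limit, since a surface in one of our strata with a non-trivial automorphism fixing the singularities is a cyclic cover, of bounded degree, of a surface in a stratum of smaller dimension.

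\begin{theorem}[{\cite[Theorem 2.6]{DGY}}]\label{thm:main}
For every odd stratum $\cQ(\uk)$ with $r\ge3$ singularities,
\[
\cVol\cQ(\uk)=\sum_{\ul g_1,\dots,\ul g_r}\ \prod_{i=1}^r\gamma(k_i,\ul g_i)\cdot
\Vol\Big(\cQ(\uk')\times\prod_{i,j}\cH(2g_{ij}-2)\Big).
\]
Here $\ul g_i=(g_{i1},g_{i2},\dots)$ runs over the finite, possibly empty, sequences of positive integers such that $k_i':=k_i-4|\ul g_i|\ge-1$. The coefficients are $\gamma(k,\emptyset)=1$ and, for $\ul g=(g_1,\dots,g_m)$ with $m\ge1$,
\[
\gamma(k,\ul g)=\frac{k-4|\ul g|+2}{2^m\,m!}\cdot\frac{k!!}{(k-2m+2)!!}\cdot\prod_{j=1}^m(2g_j-1).
\]
\end{theorem}

This is the statement of \cite{DGY} with its multilinear substitution expanded. The term in which all the sequences are empty is $\Vol\cQ(\uk)$. The proof takes up the rest of the paper.

\section{Metric ribbon graphs and diagrams}\label{sec:diagrams}

\subsection{Diagrams and their weights}

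\begin{defi}
A \emph{diagram} is a ribbon graph together with a partition of its faces into pairs, called \emph{cylinders}, such that gluing an annulus to each pair gives a connected surface. We use two kinds.
\begin{itemize}
\item An \emph{odd diagram} has at least three vertices, all of odd valency.
\item An \emph{abelian diagram of genus $g\ge1$} has one vertex, of valency $4g-2$. Its corners are colored alternately black and white, the \emph{root corner} between the last and the first half-edge being black. Every face must be monochromatic and paired with a face of the other color.
\end{itemize}
\end{defi}

Let $D$ be a diagram and $C$ its set of cylinders. Order the two faces $f,f'$ of each $c\in C$ arbitrarily and define linear forms on $\R^E$ by
\[
b_c=\tfrac12(p_f+p_{f'}),\qquad \delta_c=p_f-p_{f'}.
\]
Let $L_D$ be the kernel of $\delta=(\delta_c)\colon\R^E\to\R^C$, and let $\lambda$ be the Lebesgue measure on $L_D$ for which $L_D\cap\Z^E$ has covolume $1$. An edge $e$ is \emph{null} if $x_e=0$ for all $x\in L_D$. A diagram without null edges is \emph{reduced}. The \emph{weight} of $D$ is
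\[
I(D)=\int_{L_D^+}\prod_{c\in C}\beta(b_c)\,d\lambda,\qquad\beta(b)=\frac b{e^b-1},
\]
where $L_D^+=\{x\in L_D:\ x_e>0\text{ for all non-null }e\}$. The integral converges, because $\beta(b)\le e^{-b/2}$ and $\sum_cb_c=\sum_ex_e$ give
\begin{equation}\label{eq:bound}
\prod_c\beta(b_c(x))\le e^{-\|x\|_1/2}\qquad\text{for }x\in[0,\infty)^E.
\end{equation}

A \emph{potential} is a function $\phi$ on the faces that takes opposite values on paired faces. We also view it as a function on the corners. The linear combinations of the $\delta_c$ are exactly the forms
\[
\sum_f\phi(f)\,p_f=\sum_e\partial\phi(e)\,x_e,
\]
where $\phi$ is a potential and $\partial\phi(e)$ is the sum of its values on the two sides of $e$. Thus, as we turn around a vertex, \emph{$\phi$ is multiplied by $-1$ whenever we cross an edge with $\partial\phi(e)=0$.}

\begin{lemma}\label{lem:index}
For an odd diagram, $\delta(\Z^E)$ has index $2$ in $\Z^C$. For an abelian diagram, $\delta$ has rank $|C|-1$.
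\end{lemma}

\begin{proof}
The characters of $\Z^C/\delta(\Z^E)$ are the $\R/\Z$-valued potentials with $\partial\phi=0$. In an odd diagram, a full turn around any vertex gives $\phi=-\phi$. So $\phi$ agrees on adjacent faces and on paired faces, and by connectedness it is the constant $0$ or $1/2$. Both constants are characters, so the quotient has order $2$.

In an abelian diagram, the real potentials with $\partial\phi=0$ are the multiples of the \emph{coloring}, which equals $1$ on black faces and $-1$ on white ones. So the $\delta_c$ satisfy exactly one relation.
\end{proof}

\subsection{Bubbles}

Write the half-edges of an abelian diagram $A$ of genus $g$ in a row, from $1$ to $4g-2$. Add a new half-edge at each end, and match these two into a loop. We call the resulting row of $4g$ half-edges, with the cylinders of $A$, the \emph{bubble} $\widehat A$.

The \emph{slots} of an odd diagram are its corners. The \emph{slots} of an abelian diagram of genus $g$ are the $4g-1$ gaps of its row, both ends included. The root corner thus gives two slots, and there are $2g$ black and $2g-1$ white slots.

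Inserting $\widehat A$ in a slot of a diagram $D'$ gives a diagram $D$ of the same kind, whose faces and cylinders are those of $D'$ and those of $A$. The loop $e$ of the bubble has a face of $D'$ on its outer side, and on its inner side the black face of $A$ through the root corner. A row $B$ of half-edges of $D$ that arises in this way is a \emph{bubble of $D$}. In this section we disregard the position of the roots of odd diagrams.

Let $\Delta_B$ be the total perimeter in $D$ of the black faces of $A$ minus that of its white faces. Each cylinder of $A$ has one face of each color, and each edge of $A$ has one side of each color. Hence
\begin{equation}\label{eq:loop}
\Delta_B=\sum_{c\text{ cylinder of }A}\pm\,\delta_c=x_e .
\end{equation}
So $e$ is null. When $x_e=0$ the perimeters in $D$ are those in $D'$ and in $A$, and therefore
\begin{equation}\label{eq:product}
L_D=L_{D'}\times L_A\times\{0\},\qquad I(D)=I(D')\,I(A).
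\end{equation}
In particular, an edge of $D'$ is null in $D$ if and only if it is null in $D'$.

\begin{lemma}\label{lem:null}
In an odd or abelian diagram, every null edge is the loop of a bubble.
\end{lemma}

\begin{proof}
If $e$ is null, then $x_e$ is a linear combination of the $\delta_c$. So there is a real potential with $\partial\phi(e)=1$ and $\partial\phi=0$ on all other edges.

Let the diagram be odd. Then $\phi=0$ around every vertex not incident to $e$. Suppose that $e$ has two distinct endpoints. At each of them, the two corners next to $e$ are separated by an even number of other half-edges. Both therefore have value $1/2$, and $|\phi|=1/2$ all around that vertex. Now $|\phi|$ agrees on adjacent faces and on paired faces, so it is constant. This is impossible, as it vanishes at a third vertex.

Hence $e$ is a loop, and it divides the corners at its vertex into two arcs. One arc has an even number of corners, with extreme values $a$ and $-a$. The other has an odd number, with both extreme values equal to some $a'$. From $a'+a=a'-a=1$ we get $a=0$, so $\phi$ vanishes on the first arc.

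If the diagram is abelian, $e$ is again a loop. Subtracting a multiple of the coloring, we make $\phi$ vanish at the root corner, and so on the arc that contains it.

In both cases $\phi$ reads $1,-1,\dots,1$ along one arc and vanishes at all other corners. The half-edges strictly inside this arc are those with $\phi\ne0$ on both sides, so they are matched among themselves. Call a face black if $\phi=1$ and white if $\phi=-1$. These faces have all their corners in the arc and are paired black with white. In particular there is a white corner, so the arc does contain half-edges. They form a one-vertex ribbon graph with an even number of faces, which by Euler's formula has an odd number of edges. It is thus an abelian diagram $A$, and together with $e$ it forms $\widehat A$.

Removing $\widehat A$ leaves a diagram of the same kind. Indeed, its edges and cylinders only join a vertex to itself, so connectedness is preserved. In the abelian case some edges remain, because the face through the root corner has a partner outside $\widehat A$.
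\end{proof}

This proof is the only place where the hypothesis $r\ge3$ is used.

\begin{lemma}\label{lem:core}
Every odd or abelian diagram is obtained in exactly one way from a reduced diagram of the same kind, its \emph{core}, by inserting a finite sequence of bubbles in each slot. Its bubbles are the inserted bubbles $\widehat A$ and the bubbles of the corresponding diagrams $A$.
\end{lemma}

\begin{proof}
Cut each star at a place that is inside no bubble: at the root corner in the abelian case, and at an edge that is not a loop in the odd case. Bubbles become intervals that are closed under the matching and whose two ends are matched together. If two of them meet, one contains an end of the other, hence both ends. So two bubbles are nested or disjoint.

Remove the maximal bubbles. By Lemma~\ref{lem:null} and \eqref{eq:product}, what remains is reduced. Conversely, insert sequences of bubbles in a reduced diagram. Its edges stay non-null, so none of them becomes the loop of a bubble. Every bubble is therefore contained in an inserted one, and the inserted ones are the maximal ones.
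\end{proof}

\section{Counting square-tiled surfaces}\label{sec:counting}

For a stratum or a product of strata $\cS$ of dimension $d$, put
\[
\vol\cS=\lim_{s\to0^+}s^d\sum_{X\in\cS}\frac{e^{-s|X|}}{|\Aut X|},
\]
where $X$ runs over square-tiled surfaces. The limit exists for our strata by the proof below, and it is multiplicative under products. By Karamata's theorem \cite[\S XIII.5]{Fel}, the number of surfaces with $|X|\le T$ is then $(\vol\cS+o(1))\,T^d/d!$. So \eqref{eq:Vol} becomes
\begin{equation}\label{eq:norm}
\Vol\cS=\frac{2^{d+1}d}{d!}\,\vol\cS .
\end{equation}
We define $\cvol\cQ(\uk)$ from $\cVol\cQ(\uk)$ by the same relation.

\begin{prop}\label{prop:true}
We have
\[
\kappa_1\cdots\kappa_r\cdot\vol\cQ(\uk)=\sum_DI(D),\qquad(2g-1)\vol\cH(2g-2)=\sum_AI(A),
\]
where $D$ runs over the reduced odd diagrams of type $\uka$, and $A$ over the reduced abelian diagrams of genus $g$.
\end{prop}

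\begin{proof}
Root a square-tiled surface by choosing a horizontal ray at each singularity, pointing to the right in the abelian case. There are $\kappa_1\cdots\kappa_r$, respectively $2g-1$, choices, and $\Aut X$ acts freely on them. The horizontal saddle connections and cylinders of a rooted surface form a diagram $D$. In the abelian case the colors distinguish tops of cylinders from bottoms.

Take squares of side $1$. The rooted surfaces with diagram $D$ correspond bijectively to the following data: a vector $x\in L_D$ of positive integer edge lengths and, for each cylinder, an integer height $h\ge1$ and one of $b_c(x)$ twists. No such $x$ exists unless $D$ is reduced. Since $\sum_{h\ge1}be^{-sbh}=\beta(sb)/s$, the contribution of a reduced $D$ to $s^d\sum e^{-s|X|}$ is
\[
s^{d-|C|}\sum_{x\in L_D^+\cap\Z^E}\ \prod_c\beta(b_c(sx)).
\]
We have $|E|=d$ in the odd case and $|E|=d-1$ in the abelian case, so $\dim L_D=d-|C|$ by Lemma~\ref{lem:index}. The expression is thus a Riemann sum of mesh $s$, and by \eqref{eq:bound} it converges to $I(D)$.
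\end{proof}

\section{Moving off the walls}\label{sec:walls}

Let $\xi=(\xi_c)_{c\in C}$ be independent random variables, uniform on $(-1,1)$. For a bubble $B$, write $\Delta_B(\xi)$ for the signed sum in \eqref{eq:loop} with $\xi_c$ in place of $\delta_c$. For an odd diagram $D$, set
\[
\rho(D)=\mathbb P\big(\Delta_B(\xi)>0\text{ for every bubble $B$ of }D\big).
\]
Since each $\xi_c$ is symmetric, the order chosen on the two faces of a cylinder does not matter.

\begin{prop}\label{prop:completed}
We have $\kappa_1\cdots\kappa_r\cdot\cvol\cQ(\uk)=\sum_D\rho(D)\,I(D)$, where $D$ runs over all odd diagrams of type $\uka$.
\end{prop}

\begin{proof}
For $0<\eps<1$ consider
\[
J_\eps(D)=2\int_{\R_+^E}\prod_{c\in C}\beta(b_c)\,\frac{\mathbf 1_{|\delta_c|<\eps}}{2\eps}\;dx .
\]
We compute the limit of $\sum_DJ_\eps(D)$ as $\eps\to0$ in two ways.

\emph{By stable graphs.} A diagram $D$ defines a decorated stable graph $\Gamma(D)$, with a vertex for each component of its ribbon graph and an edge for each cylinder. Fix $\Gamma$. To give a diagram $D$ with an isomorphism $\Gamma(D)\to\Gamma$, one distributes the stars among the vertices of $\Gamma$ in one of $m_\Gamma$ ways. One then chooses, for each $v$, a connected ribbon graph on its stars with faces labeled by the ends of edges at $v$. Applying Theorem~\ref{thm:Kon} at each vertex, we get
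\[
\frac{|\Aut\Gamma|}{\kappa_1\cdots\kappa_r}\sum_{\Gamma(D)\cong\Gamma}J_\eps(D)
=\frac{2\,m_\Gamma}{2^{|V(\Gamma)|}}\int\prod_vN^{\uka_v}_{g_v,n_v}(\ul p_v)\prod_c\beta(b_c)\,\frac{\mathbf 1_{|\delta_c|<\eps}}{2\eps}\,db_c\,d\delta_c .
\]
Here the two ends of $c$ carry the perimeters $b_c\pm\delta_c/2$, which range over $\R_+$, and $\ul p_v$ lists the perimeters at $v$. Substitute $\delta_c=\eps\xi_c$. Since the $N^{\uka_v}_{g_v,n_v}$ are polynomials, dominated convergence shows that the integral tends to
\[
\int_{\R_+^{E(\Gamma)}}P_\Gamma(\ul b)\prod_c\frac{db_c}{e^{b_c}-1}=d!\,\cZ(P_\Gamma),
\]
where we used $\int_0^\infty b^a(e^b-1)^{-1}db=a!\,\zeta(a+1)$. By \eqref{eq:cvol}, the sum $\sum_DJ_\eps(D)$ tends to $\kappa_1\cdots\kappa_r\cdot\cvol\cQ(\uk)$.

\emph{Diagram by diagram.} By Lemma~\ref{lem:index}, $\delta$ has a linear right inverse $\eta\colon\R^C\to\R^E$. Write $x=z+\eta(\delta)$ with $z\in L_D$. By the same lemma, $\Z^E$ has covolume $2$ for the measure $d\lambda(z)\,d\delta$, which therefore equals $2\,dx$. Substituting $\delta=\eps\xi$ gives
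\[
J_\eps(D)=\mathbb E\int_{L_D}\mathbf 1_{z+\eps\eta(\xi)\in\R_+^E}\prod_c\beta\big(b_c(z+\eps\eta(\xi))\big)\,d\lambda(z).
\]
If $e$ is not null, then $z_e\ne0$ for almost every $z$, and the $e$-th coordinate of $z+\eps\eta(\xi)$ has the sign of $z_e$ for small $\eps$. The null edges are the loops of the bubbles $B$ by Lemma~\ref{lem:null}, and their coordinates equal $\eps\Delta_B(\xi)$ by \eqref{eq:loop}. So the indicator converges almost everywhere to that of the set where $z\in L_D^+$ and all $\Delta_B(\xi)$ are positive. By \eqref{eq:bound}, the integrand is at most a constant times $e^{-\|z\|_1/2}$. Hence $J_\eps(D)\to\rho(D)\,I(D)$.
\end{proof}

\section{Counting degenerations}\label{sec:degen}

We work with formal power series in $t$ whose coefficients are finite signed measures on $\R$. Measures are multiplied by convolution, and $1$ is the Dirac mass at $0$. The reflection $u\mapsto-u$ of $\R$ induces a ring automorphism $\mu\mapsto\mu^*$, and the total mass is a ring homomorphism to $\R[[t]]$.

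For an abelian diagram $A$, define a measure by
\[
\mu_A(Y)=\mathbb P\big(\Delta_{\widehat A}(\xi)\in Y,\text{ and }\Delta_B(\xi)>0\text{ for every bubble $B$ of }A\big).
\]
It has no atom, because $A$ has at least one cylinder. If $A$ is reduced, then it has no bubbles and $\mu_A$ is a symmetric probability measure. Summing over all abelian diagrams, put
\[
U=\sum_AI(A)\,t^{4g(A)}\mu_A=U_++U_-,\qquad S=\frac1{1-U_+},
\]
where $U_+$ and $U_-$ are the restrictions of $U$ to $(0,\infty)$ and to $(-\infty,0)$.

Disjoint bubbles involve disjoint sets of the variables $\xi_c$, so they are independent. Hence $S=\sum_{m\ge0}U_+^m$ enumerates the sequences of bubbles $\widehat A_1,\dots,\widehat A_m$ that can fill one slot. Such a sequence has weight $\prod I(A_j)$, and $t$ marks its half-edges. Its measure is the law of $\sum_j\Delta_{\widehat A_j}(\xi)$, restricted to the event that $\Delta_B(\xi)>0$ for all bubbles $B$ in the sequence, nested ones included. Let $\sigma(t)=1+O(t^4)$ be the total mass of $S$.

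\begin{prop}\label{prop:WH}
We have $\sigma^2=1+H(t\sigma)$, where
\[
H(y)=\sum_{g\ge1}(2g-1)\vol\cH(2g-2)\;y^{4g}.
\]
\end{prop}

\begin{proof}
Decompose an abelian diagram $A$ by Lemma~\ref{lem:core}, with core $A_0$. The first corner inside an inserted bubble is black in the bubble's own coloring. In the coloring of $A$, it has the color opposite to that of the slot. The two colorings therefore agree for a white slot and are opposite for a black slot. Summing over the inserted bubbles, we obtain
\[
\Delta_{\widehat A}(\xi)=\Delta_{\widehat A_0}(\xi)+\sum_{B\text{ in a white slot}}\Delta_B(\xi)-\sum_{B\text{ in a black slot}}\Delta_B(\xi).
\]
The terms involve disjoint sets of variables, and weights multiply by \eqref{eq:product}. So each white slot contributes a factor $S$ and each black slot a factor $S^*$:
\[
U=\sum_{A_0\text{ reduced}}I(A_0)\,t^{4g(A_0)}\mu_{A_0}\,S^{2g(A_0)-1}(S^*)^{2g(A_0)} .
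\]
It follows that
\begin{equation}\label{eq:US}
US=\sum_{A_0\text{ reduced}}I(A_0)\,\mu_{A_0}\,(t^2SS^*)^{2g(A_0)}
\end{equation}
is invariant under reflection. On the other hand, $1+US=S(1-U_++U)=S(1+U_-)$, so
\begin{equation}\label{eq:WH}
\frac{1+US}{SS^*}=(1+U_-)\big(1-(U_+)^*\big).
\end{equation}
The left side is invariant under reflection. The right side is $1$ plus a series of measures carried by $(-\infty,0)$. A symmetric measure carried by $(-\infty,0)$ is zero, so both sides equal $1$. Thus $SS^*=1+US$. Now take total masses. By \eqref{eq:US} and Proposition~\ref{prop:true}, the mass of $US$ is $H(t\sigma)$.
\end{proof}

\section{Local to global}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $y=t\sigma(t)$. In the sum of Proposition~\ref{prop:completed}, consider the diagrams whose core has a given type $\uka'$, and let $k_i'=\kappa_i'-2$. Rotating the numbering of the half-edges of a star does not change $\rho(D)I(D)$. So the diagrams whose roots all lie in the core account for the fraction $\prod\kappa_i'/\kappa_i$ of this part of the sum.

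By Lemma~\ref{lem:core}, such a diagram is a reduced diagram of type $\uka'$ with a sequence of bubbles in each corner, where the bubbles at the $i$-th vertex have $\kappa_i-\kappa_i'$ half-edges in total. By \eqref{eq:product} and independence, each corner contributes a factor $\sigma(t)$. By Proposition~\ref{prop:true}, these diagrams therefore contribute
\[
\kappa_1'\cdots\kappa_r'\cdot\vol\cQ(\uk')\cdot\prod_i[t^{\kappa_i-\kappa_i'}]\,\sigma^{\kappa_i'} .
\]
We multiply by $\prod\kappa_i/\kappa_i'$, sum over $\uka'$ and cancel $\kappa_1\cdots\kappa_r$ to get
\begin{equation}\label{eq:final}
\cvol\cQ(\uk)=\sum_{\uk'}\vol\cQ(\uk')\prod_{i=1}^r[t^{\kappa_i}]\,y^{\kappa_i'} .
\end{equation}

Proposition~\ref{prop:WH} says that $y=t\,(1+H(y))^{1/2}$. The Lagrange inversion formula \cite[Theorem 5.4.2]{Sta} gives
\[
[t^\kappa]\,y^{\kappa'}=\frac{\kappa'}\kappa\,[y^{\kappa-\kappa'}]\,(1+H(y))^{\kappa/2}
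=\sum_{m\ge0}\frac{\kappa'}\kappa\binom{\kappa/2}m\sum_{\substack{g_1,\dots,g_m\ge1\\4\sum g_j=\kappa-\kappa'}}\ \prod_{j=1}^m(2g_j-1)\vol\cH(2g_j-2).
\]
The term $m=0$ equals $1$ if $\kappa'=\kappa$ and $0$ otherwise. In the other terms, with $\kappa=k+2$,
\[
\frac1\kappa\binom{\kappa/2}m=\frac1{2^m\,m!}\cdot\frac{k!!}{(k-2m+2)!!}.
\]
So the coefficient of $\prod_j\vol\cH(2g_j-2)$ is $\gamma(k,\ul g)$. Since $\vol$ is multiplicative, \eqref{eq:final} is the formula of the theorem with $\cvol$ and $\vol$ in place of $\cVol$ and $\Vol$. Every product of strata in it has dimension $|\uka'|/2+2\sum g_{ij}=d$, so multiplying by the factor in \eqref{eq:norm} completes the proof.
\end{proof}

\begin{remark}
As a check on the normalizations, take $\cQ(7,-1^3)$, where bubbles can be nested. We have $H=h_1y^4+h_2y^8+\cdots$ with $h_1=\pi^2/6$ and $h_2=3\pi^4/40$. The known values $\vol\cQ(3,-1^3)=5\pi^4/48$ and $\vol\cQ(-1^4)=\pi^2/4$ turn \eqref{eq:final} into
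\[
\cvol\cQ(7,-1^3)-\vol\cQ(7,-1^3)=\frac52h_1\cdot\frac{5\pi^4}{48}+\Big(\frac12h_2+\frac78h_1^2\Big)\frac{\pi^2}4=\frac{113}{1920}\pi^6 .
\]
By \eqref{eq:norm}, the difference $\cVol-\Vol$ is $\frac{113}{1800}\pi^6=\big(\frac{217}{360}-\frac{27}{50}\big)\pi^6$, in agreement with \cite[Appendix D]{DGY}.
\end{remark}

\end{document}
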